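\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}

\title{A short proof of the chi-square limit of the extended\\
empirical likelihood for estimating equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Tsao and Wu that the extended empirical
log-likelihood ratio for estimating equations is asymptotically chi-square. The extended
ratio is compared with the original one by mixing two weight vectors. The comparison uses
no Lagrange multiplier, no derivative of the likelihood and no Taylor expansion. It also
needs fewer assumptions: a finite nonsingular variance, a locally Lipschitz estimating
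function and a consistent centre of expansion are enough.
\end{abstract}

\section{Introduction}

Empirical likelihood (Owen, 1990, 2001) provides confidence regions for a parameter
$\theta_0\in\mathbb{R}^p$ that is specified only through estimating equations
$E\{g(X,\theta_0)\}=0$, where $g$ takes values in $\mathbb{R}^q$ (Qin and Lawless, 1994).
The original empirical log-likelihood ratio (OEL) $l(\theta)$ is infinite unless the origin
lies in the convex hull of the $g(X_i,\theta)$, and this restriction contributes to
undercoverage in small samples (Tsao, 2004). It may be relaxed by a penalty (Bartolucci,
2007), by a pseudo-observation (Chen, Variyath and Abraham, 2008), or by stretching the
domain of $l$. The last approach yields the extended empirical log-likelihood ratio (EEL)
$l^*(\theta)$, which Tsao and Wu (2013) constructed on the full parameter space for the
mean and Tsao and Wu (2014a) for estimating equations. The main theorem of the latter paper,
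its Theorem 2, states that $l^*(\theta_0)$ converges in distribution to $\chi^2_q$.

By definition, $l^*(\theta_0)$ is the value of $l$ at a random point $\theta_0'$ that solves
an equation involving $l$ itself. The task is therefore to compare $l(\theta_0')$ with
$l(\theta_0)$, whose limit is known. Tsao and Wu (2014a) obtain $\theta_0'$ from a
surjectivity theorem. They then differentiate the Lagrange multiplier representation of
$l$, show that the gradient is $O_p(n^{1/2})$, and expand $l$ over an
$n^{-1/2}$-neighbourhood of $\theta_0$. This locates $\theta_0'$ within $O_p(n^{-3/2})$ of
$\theta_0$, after which a second expansion gives the limit. The argument requires control of
the implicitly defined multiplier and of the Taylor remainder throughout the neighbourhood,
and its details are deferred to a supplement. For the mean, $\theta_0'$ can be located
through the monotonicity of $l$ along rays (Tsao and Wu, 2013), but that property is not
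available for general $g$. The later two-sample theorem of Tsao and Wu (2014b) is again
proved by locating the point and expanding. We know of no proof along other lines.

In this paper, we replace these steps by one elementary observation. Weights that nearly
satisfy the estimating equations can be made to satisfy them exactly by mixing in a small
multiple of another weight vector, and the loss of likelihood can be read off at once. The
resulting Lipschitz bound for $l$ shows that $\theta_0'$ exists and that
$l(\theta_0')-l(\theta_0)$ tends to zero, with no need to locate $\theta_0'$ first. Mixing
with an interior point is a classical way to obtain error bounds in convex programming
(Robinson, 1975). Arguments based on the weights rather than the multiplier have been used
for other empirical likelihood problems by Duchi, Glynn and Namkoong (2021) and Namkoong
(2026). What is new here is the use of this device for the EEL. The only result on empirical
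likelihood that our proof assumes is Owen's theorem for $l(\theta_0)$, which the earlier
proofs also assume. Results quoted from Tsao and Wu (2014a) are numbered as in the arXiv
version.

\section{Asymptotic distribution of the extended empirical likelihood}

\subsection{Preliminaries}

Let $X_1,X_2,\dots$ be independent copies of $X$, and write $g_i(\theta)=g(X_i,\theta)$.
Let $\tilde\theta=\tilde\theta_n$ be the estimator about which the domain will be stretched.
We use the following conditions.

\begin{condition}
The vector $g(X,\theta_0)$ has mean zero and a finite, positive definite covariance
matrix $V$.
\end{condition}

\begin{condition}
There are a closed ball $B$ about $\theta_0$ and a function $G\ge0$ with $E\{G(X)\}<\infty$
such that $\|g(x,\theta)-g(x,\theta')\|\le G(x)\|\theta-\theta'\|$ for all
$\theta,\theta'\in B$.
\end{condition}

\begin{condition}
The centre $\tilde\theta$ converges to $\theta_0$ in probability.
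\end{condition}

All three hold in the setting of Tsao and Wu (2014a). The first is their Condition 1, and the
second follows from their Condition 2 by the mean value inequality. The third holds because
their centre is a maximum empirical likelihood estimator that is assumed to be
$\surd n$-consistent. We do not need their second derivatives, their fifteenth moment or
Cram\'er's condition, and we place no restriction on $p$ and $q$.

A weight vector is a vector $w=(w_1,\dots,w_n)$ with $w_i\ge0$ and $\sum_i w_i=1$. Put
$D(w)=-2\sum_i\log(nw_i)\in[0,\infty]$. The OEL and its domain are
\[
l(\theta)=\inf\Big\{D(w):\sum_{i=1}^n w_ig_i(\theta)=0\Big\},\qquad
\Theta_n=\{\theta: l(\theta)<\infty\},
\]
where $\inf\emptyset=\infty$. For $\theta\in\Theta_n$ the infimum is attained, by
compactness, and we call a minimizer optimal at $\theta$. Theorem 1 of Owen (1990) shows that
under Condition 1
\begin{equation}\label{owen}
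l(\theta_0)\longrightarrow\chi^2_q\quad\mbox{in distribution as }n\to\infty .
\end{equation}

We measure the depth of the origin in the convex hull by
\[
r_n(\theta)=\min_{\|u\|=1}\ \max_{i\le n}\ u^Tg_i(\theta).
\]
If $r_n(\theta)>0$, then by the separating hyperplane theorem the convex hull of
$g_1(\theta),\dots,g_n(\theta)$ contains the closed ball of radius $r_n(\theta)$ about the
origin. It is clear from the definition that
\begin{equation}\label{depth}
r_{n+1}(\theta)\ge r_n(\theta),\qquad
|r_n(\theta)-r_n(\theta')|\le\max_{i\le n}\|g_i(\theta)-g_i(\theta')\| .
\end{equation}

\subsection{Two inequalities for the original empirical likelihood}

The first inequality is deterministic. It bounds the cost of repairing weights that violate
the estimating equations.

\begin{lemma}\label{mix}
If $r_n(\theta)>0$, then every weight vector $w$ satisfies
\[
l(\theta)\le D(w)+\frac{2n}{r_n(\theta)}\Big\|\sum_{i=1}^n w_ig_i(\theta)\Big\| .
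\]
\end{lemma}

Applying it to weights that are optimal at another point gives the second inequality.

\begin{lemma}\label{lip}
Under Conditions 1 and 2, there are almost surely finite random variables $m$ and $C$ and a
ball $U$ about $\theta_0$ of positive random radius, none depending on $n$, with the following
property. For all $n\ge m$, we have $U\subset\Theta_n$ and
\begin{equation}\label{lipeq}
|l(\theta')-l(\theta)|\le Cn\{2+l(\theta)\}\|\theta'-\theta\|
\qquad\mbox{for }\theta,\theta'\in U .
\end{equation}
\end{lemma}

Proofs of all the numbered results are given in full in the Appendix.

\subsection{Composite similarity mapping}

The composite similarity mapping of Tsao and Wu (2013, 2014a) is
\begin{equation}\label{map}
h(\theta)=\tilde\theta+\Big\{1+\frac{l(\theta)}{2n}\Big\}(\theta-\tilde\theta)
\qquad\mbox{for }\theta\in\Theta_n .
\end{equation}
They define the EEL by $l^*(\theta)=l(\theta')$, where $\theta'$ is the preimage of $\theta$
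under $h$ that is nearest to $\theta$.

As they observed, finding $\theta'$ is a one-dimensional problem on the segment
$[\tilde\theta,\theta]$. For $0\le s\le1$, put
\[
\xi(s)=\tilde\theta+s(\theta-\tilde\theta),\qquad
f(s)=\frac{2n}{2n+l\{\xi(s)\}}\in[0,1].
\]
By (\ref{map}), the preimages of $\theta$ are exactly the points $\xi(s)$ with $f(s)=s>0$.
If $f$ is continuous, it has a largest fixed point by the intermediate value theorem. If also
$\tilde\theta\in\Theta_n$, then $f(0)>0$, so this fixed point is positive, and it gives the
unique nearest preimage. Hence
\begin{equation}\label{exist}
\mbox{$l^*(\theta)$ is defined if $\tilde\theta\in\Theta_n$ and
$l:[\tilde\theta,\theta]\to[0,\infty]$ is continuous.}
\end{equation}

\subsection{Extended empirical likelihood at the true parameter}

The following theorem contains Theorem 2 of Tsao and Wu (2014a).

\begin{theorem}\label{main}
Under Conditions 1, 2 and 3, the EEL $l^*(\theta_0)$ is defined with probability tending to
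one, and
\[
l^*(\theta_0)=l(\theta_0)+O_p(\|\tilde\theta-\theta_0\|).
\]
In particular, $l^*(\theta_0)\to\chi^2_q$ in distribution as $n\to\infty$.
\end{theorem}

The reason is that $h$ moves a point $\theta$ by $l(\theta)/(2n)$ times its distance from the
centre. The $n$ in this denominator cancels the $n$ in (\ref{lipeq}), and the distance from
the centre tends to zero.

\subsection{Full parameter space and rate of approximation}

Theorem \ref{main} does not depend on the two results below. We include them to show that
mixing also recovers the by-products of the earlier proof. The first is the surjectivity of
$h$.

\begin{proposition}\label{onto}
Suppose that $g_1,\dots,g_n$ are continuous on $\mathbb{R}^p$, that
$\tilde\theta\in\Theta_n$, and that $r_n>0$ on $\Theta_n$. Then $h$ maps $\Theta_n$ onto
$\mathbb{R}^p$, and $l^*$ is defined on all of $\mathbb{R}^p$.
\end{proposition}

The hypothesis $r_n>0$ says that the origin is interior to the convex hull. Tsao and Wu
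(2014a) do not list it in their Theorem 1, but they use it in their Appendix, and
Example \ref{hole} shows that it cannot simply be dropped. The second result gives the two
rates that appear in their proof.

\begin{corollary}\label{rate}
Assume Conditions 1 and 2, and let $\tilde\theta-\theta_0=O_p(n^{-1/2})$. Then the nearest
preimage $\theta_0'$ of $\theta_0$ satisfies $\theta_0'-\theta_0=O_p(n^{-3/2})$, and
$l^*(\theta_0)=l(\theta_0)+O_p(n^{-1})$.
\end{corollary}

\section{Examples}

\begin{example}
Let $X$ be real, nondegenerate and symmetric about $\theta_0$, and take Huber's function
$g(x,\theta)=\max\{-1,\min(1,x-\theta)\}$. This function is not differentiable in $\theta$,
so the theorem of Tsao and Wu (2014a) does not apply. Conditions 1 and 2 hold with $G=1$, and
Theorem \ref{main} gives the $\chi^2_1$ limit for any consistent centre.
\end{example}

\begin{example}\label{hole}
Let $X\sim N(0,1)$, $\theta_0=0$ and $g(x,\theta)=(1-\theta)(x-\theta)$, and take the sample
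mean as $\tilde\theta$. This is a maximum empirical likelihood estimator, and Conditions 1, 2
and 3 of Tsao and Wu (2014a) hold. With probability tending to one,
$\tilde\theta<1<\max_iX_i$. On this event, $\Theta_n=(\min_iX_i,\max_iX_i)$, and $h$ agrees
with the mapping $h_0$ for the mean except at $\theta=1$. There $l(1)=0$, so that
$h(1)=1<h_0(1)$. Since $h_0$ is injective (Tsao and Wu, 2013, Theorem 3.1), the point $h_0(1)$
has no preimage under $h$. Thus $h$ is not surjective, although Theorem \ref{main} applies.
\end{example}

\section{Discussion}

The bound (\ref{lipeq}) is crude: its constant is of order $n$, whereas for smooth $g$ the
gradient of $l$ at $\theta_0$ is of order $n^{1/2}$. The proof is short because the crude
bound suffices. For the same reason it is not tied to independent data. Apart from
(\ref{owen}), it uses only the strong law of large numbers and the fact that the sample is
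dense in its support, and both hold for stationary ergodic sequences. For such data, under
the same three conditions, the expansion in Theorem \ref{main} holds whenever
$l(\theta_0)=O_p(1)$, so the EEL inherits any limiting distribution that the OEL has.

We have treated the first order EEL and its limiting distribution. The higher order
expansions for $p=q$ in Theorem 3 and Corollary 1 of Tsao and Wu (2014a) are separate
results, and we do not reprove them.

\appendix
\section*{Appendix}

The first three proofs establish Theorem \ref{main}. The last two concern \S\,2.5 only.

\begin{proof}[Proof of Lemma \ref{mix}]
Let $e=\sum_iw_ig_i(\theta)$. We may assume that $e\ne0$. Put
$\varepsilon=\|e\|/r_n(\theta)$. The point $-e/\varepsilon$ has norm $r_n(\theta)$, so it
equals $\sum_iv_ig_i(\theta)$ for some weight vector $v$. The mixture
$w'=(w+\varepsilon v)/(1+\varepsilon)$ then satisfies $\sum_iw_i'g_i(\theta)=0$ and
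$w_i'\ge w_i/(1+\varepsilon)$. Hence
\[
l(\theta)\le D(w')\le D(w)+2n\log(1+\varepsilon)\le D(w)+2n\varepsilon . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lip}]
Almost surely, $K=\sup_nn^{-1}\sum_{i\le n}G(X_i)$ is finite and the sequence
$g_1(\theta_0),g_2(\theta_0),\dots$ is dense in the support of $g(X,\theta_0)$. On this event
$r_n(\theta_0)>0$ for some $n$, a standard fact; compare Owen (2001, Lemma 11.1). Otherwise,
by compactness of the sphere, some unit vector $u$ would satisfy $u^Tg_i(\theta_0)\le0$ for
every $i$. The variable $u^Tg(X,\theta_0)$ would then be nonpositive with mean zero, contrary
to $u^TVu>0$. Let $m$ be the least such $n$, and put $\rho=r_m(\theta_0)/2$. Let $U$ be the
intersection of $B$ with the ball of radius $\rho/(1+mK)$ about $\theta_0$. By (\ref{depth})
and Condition 2, $r_n\ge\rho$ on $U$ for all $n\ge m$. Lemma \ref{mix} with $w_i=1/n$ then
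shows that $U\subset\Theta_n$.

Now let $\theta,\theta'\in U$, and let $w$ be optimal at $\theta$. The numbers
$nw_i-1-\log(nw_i)$ are nonnegative and sum to $l(\theta)/2$, so each is at most
$l(\theta)/2$. Since $\log x\le x/2$, it follows that $nw_i\le2+l(\theta)$. Therefore
\begin{equation}\label{resid}
\Big\|\sum_iw_ig_i(\theta')\Big\|=\Big\|\sum_iw_i\{g_i(\theta')-g_i(\theta)\}\Big\|
\le K\{2+l(\theta)\}\|\theta'-\theta\| .
\end{equation}
Lemma \ref{mix}, applied at $\theta'$, gives
$l(\theta')-l(\theta)\le Cn\{2+l(\theta)\}\|\theta'-\theta\|$ with $C=2K/\rho$. This is
(\ref{lipeq}) if $l(\theta')\ge l(\theta)$. If not, interchange $\theta$ and $\theta'$ and use
$2+l(\theta')<2+l(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With probability tending to one, $n\ge m$ and $\tilde\theta\in U$. On this event $l$ is finite
and continuous on $[\tilde\theta,\theta_0]$ by Lemma \ref{lip}. By (\ref{exist}), $\theta_0$
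has a nearest preimage $\theta_0'\in[\tilde\theta,\theta_0]$, and
$l^*(\theta_0)=l(\theta_0')$. The equation $h(\theta_0')=\theta_0$ gives
\begin{equation}\label{shift}
2n\|\theta_0-\theta_0'\|=l^*(\theta_0)\|\theta_0'-\tilde\theta\|
\le l^*(\theta_0)\|\theta_0-\tilde\theta\| .
\end{equation}
Substituting this into (\ref{lipeq}), with $\theta=\theta_0$ and $\theta'=\theta_0'$, we obtain
\[
|l^*(\theta_0)-l(\theta_0)|\le\kappa_n\,l^*(\theta_0),\qquad
\kappa_n=\tfrac12C\{2+l(\theta_0)\}\|\tilde\theta-\theta_0\| .
\]
By (\ref{owen}) and Condition 3, $\kappa_n=O_p(\|\tilde\theta-\theta_0\|)=o_p(1)$. When
$\kappa_n\le1/2$, the last inequality yields $l^*(\theta_0)\le2l(\theta_0)$, and hence
$|l^*(\theta_0)-l(\theta_0)|\le2\kappa_nl(\theta_0)$. This is the stated expansion, and the
limit follows from (\ref{owen}) by Slutsky's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{onto}]
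By (\ref{exist}), it suffices to show that $l:\mathbb{R}^p\to[0,\infty]$ is continuous. Let
$\theta_k\to\theta$. If $\liminf_kl(\theta_k)$ is finite, choose a subsequence along which it
is attained and the optimal weights converge, say to $w$. Then $\sum_iw_ig_i(\theta)=0$, so
$l(\theta)\le D(w)=\liminf_kl(\theta_k)$. It remains to show that
$\limsup_kl(\theta_k)\le l(\theta)$ when $l(\theta)$ is finite. In that case
$r_n(\theta_k)\to r_n(\theta)>0$ by (\ref{depth}), and the claim follows from Lemma \ref{mix},
applied at $\theta_k$ with weights optimal at $\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rate}]
The first rate follows from (\ref{shift}), as $l^*(\theta_0)=O_p(1)$. For the second, let
$(\theta,\theta')$ be either ordering of $(\theta_0,\theta_0')$. It suffices to show that
$l(\theta')\le l(\theta)+O_p(n^{-1})$. Let $w$ be optimal at $\theta$, and put
$y_i=g_i(\theta')$ and $e=\sum_iw_iy_i$. We may assume that $e\neq0$. By (\ref{resid}),
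$\varepsilon=n^{1/2}\|e\|=O_p(n^{-1})$, and $z=-e/\varepsilon$ has norm $n^{-1/2}$.

Let $\bar y$ and $S$ be the sample mean and covariance matrix of the $y_i$, with divisor $n$.
Since $\max_i\|y_i-g_i(\theta_0)\|\le nK\|\theta_0'-\theta_0\|=O_p(n^{-1/2})$, Condition 1
gives $\bar y=O_p(n^{-1/2})$, $S=V+o_p(1)$ and $\max_i\|y_i\|=o_p(n^{1/2})$. We now mix $w$
with the Euclidean likelihood weights (Owen, 2001, Ch.~3)
\[
v_i=(1+a_i)/n,\qquad a_i=(z-\bar y)^TS^{-1}(y_i-\bar y).
\]
These satisfy $\sum_ia_i=0$ and $\sum_iv_iy_i=z$. Moreover, $\max_i|a_i|=o_p(1)$ and
$\sum_ia_i^2=n(z-\bar y)^TS^{-1}(z-\bar y)=O_p(1)$. Once $\max_i|a_i|\le1/2$, the vector $v$ is
a weight vector, and $\log(1+a_i)\ge a_i-a_i^2$ gives $D(v)\le2\sum_ia_i^2$. The mixture
$(w+\varepsilon v)/(1+\varepsilon)$ satisfies the estimating equations at $\theta'$. As $D$ is
convex and nonnegative,
$l(\theta')\le D(w)+\varepsilon D(v)=l(\theta)+O_p(n^{-1})$.
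\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Bartolucci, F. (2007). A penalized version of the empirical likelihood ratio for the
population mean. \emph{Statist. Probab. Lett.} \textbf{77}, 104--110.

Chen, J., Variyath, A. M. and Abraham, B. (2008). Adjusted empirical likelihood and its
properties. \emph{J. Comput. Graph. Statist.} \textbf{17}, 426--443.

Duchi, J. C., Glynn, P. W. and Namkoong, H. (2021). Statistics of robust optimization: a
generalized empirical likelihood approach. \emph{Math. Oper. Res.} \textbf{46}, 946--969.

Namkoong, H. (2026). Empirical likelihood for nonsmooth functionals. arXiv:2603.27743.

Owen, A. B. (1990). Empirical likelihood ratio confidence regions. \emph{Ann. Statist.}
\textbf{18}, 90--120.

Owen, A. B. (2001). \emph{Empirical Likelihood}. London: Chapman \& Hall/CRC.

Qin, J. and Lawless, J. (1994). Empirical likelihood and general estimating equations.
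\emph{Ann. Statist.} \textbf{22}, 300--325.

Robinson, S. M. (1975). An application of error bounds for convex programming in a linear
space. \emph{SIAM J. Control} \textbf{13}, 271--273.

Tsao, M. (2004). Bounds on coverage probabilities of the empirical likelihood ratio
confidence regions. \emph{Ann. Statist.} \textbf{32}, 1215--1221.

Tsao, M. and Wu, F. (2013). Empirical likelihood on the full parameter space.
\emph{Ann. Statist.} \textbf{41}, 2176--2196.

Tsao, M. and Wu, F. (2014a). Extended empirical likelihood for estimating equations.
\emph{Biometrika} \textbf{101}, 703--710. arXiv:1306.1493.

Tsao, M. and Wu, F. (2014b). Two-sample extended empirical likelihood for estimating
equations. arXiv:1412.7206.

\endgroup
\end{document}
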